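\documentclass[12pt,a4paper]{amsart}
\usepackage[a4paper,textwidth=468pt,hcentering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\nn}{\mathcal{N}}
\newcommand{\Qq}{\mathcal{Q}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\mipo}{\operatorname{MiPo}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Hfour}{\ensuremath{(\mathrm{H4})}}
\newcommand{\Hn}[1]{\ensuremath{(\mathrm{H4})_{#1}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}
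\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{subclaim}{Claim}[theorem]

\title{Companionability of Generic Vector Space Endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper studies when an endomorphism of a definable vector space can be made generic. Let $T$ be a model-complete theory with an infinite $\varnothing$-definable $K$-vector space. Chini attached to each kernel configuration $C$ a theory $T^C_\theta$ of expansions by an endomorphism $\theta$. He proved that $T^C_\theta$ has a model companion if $T$ satisfies a definability condition \Hfour{}, and left open whether \Hfour{} is necessary. We settle this for every $K$ and every $C$. For non-trivial $C$, the condition is necessary unless $K$ is infinite and $C$ says that an irreducible polynomial annihilates $\theta$. If that polynomial has degree $D$, then \Hfour{} is necessary for formulas in $D$ vector variables, and we construct a complete theory showing that it is not necessary for $D+1$ variables. No counterexample has finite rank, which proves Chini's conjecture for o-minimal theories. The criterion extends to quasivarieties of modules over arbitrary $K$-algebras, and in particular to several commuting endomorphisms.
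\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent This paper is about the conditions under which a theory with a definable vector space, expanded by an endomorphism of that space, has a model companion.

A model of a theory is \textit{existentially closed} if it satisfies each existential sentence with parameters that holds in some larger model. An inductive theory has a \textit{model companion} exactly when its existentially closed models form an elementary class. Deciding this usually comes down to whether a certain genericity property of definable sets is first-order in the parameters.

For a multiplicative endomorphism of an algebraically closed field, a model companion was found by d'Elb\'ee \cite{dEl25}. Chini \cite{Chi25a} considered an arbitrary model-complete theory $T$ with an infinite $\varnothing$-definable $K$-vector space $\VV$, and an endomorphism $\theta$ of $\VV$ subject to equations between kernels of polynomials in $\theta$. The consistent sets of such constraints are classified by \textit{kernel configurations} $C$, and the corresponding theories are denoted by $T^C_\theta$. His main theorem states that each $T^C_\theta$ has a model companion if $T$ satisfies a condition \Hfour{}. These companions are studied further in \cite{Chi25b,Chi26a,Chi26b,Chi26c}. The condition comes from d'Elb\'ee's generic expansions by a reduct \cite{dEl21}. It is closely related to the definability of pseudo-denseness in the interpolative fusions of Kruckman, Tran, and Walsberg \cite{KTW21}.

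The necessity of \Hfour{} is left open in Section 3.5 of \cite{Chi25a}. It is announced there that elimination of $\exists^\infty$ on $\VV$ is necessary for non-trivial $C$, and for finite $K$ this is equivalent to \Hfour{} by \cite{dEl21}. For infinite $K$, the best result we know of is in Section 4.3 of \cite{Chi26c}, which builds on work of Block Gorman \cite{Blo23}. It gives necessity when $T$ is a complete o-minimal expansion of an ordered group, $K=\QQ$, and $\VV$ is an open interval with continuous operations. In the introduction of \cite{Chi26c}, Chini conjectures that the assumptions on $K$ and $\VV$ can be dropped.

We turn to the precise statements. A definable subset of $\VV^n$ is \textit{dense} if it is not contained in finitely many hyperplanes $\sum_i\lambda_ix_i=c$, where $\lambda\in K^n\setminus\{0\}$ and $c\in\VV$. We write \Hn{n} for the condition that density of subsets of $\VV^n$ is definable in families. Then \Hfour{} says that \Hn{n} holds for all $n$. A kernel configuration $C$ is \textit{algebraic} if it is the single constraint $\mipo(C)[\theta]=0$ for a monic non-constant polynomial $\mipo(C)$, and it is \textit{transcendental} otherwise. It is \textit{trivial} if $\mipo(C)$ is linear. In that case $\theta$ is a scalar, and the model companion always exists.

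\begin{theoremi}[Corollary \ref{cor_endo}]\label{thmA}
Let $C$ be non-trivial, and assume at least one of the following:
\begin{enumerate}[(i)]
\item $C$ is transcendental, or $\mipo(C)$ is reducible;
\item $K$ is finite;
\item $\VV$ has finite rank (Definition \ref{def_rank}).
\end{enumerate}
Then $T^C_\theta$ has a model companion if and only if $T$ satisfies \Hfour{}.
\end{theoremi}

\noindent Point (iii) holds whenever algebraic closure in $T$ has the exchange property. Thus Theorem \ref{thmA} proves Chini's conjecture, and it does so for all o-minimal theories. If neither (i) nor (ii) holds, the equivalence fails for some $T$, and we determine how many variables of \Hfour{} remain necessary.

\begin{theoremi}[Theorem \ref{thm_degree} and Corollary \ref{cor_sharp}]\label{thmB}
Let $K$ be infinite, and let $\mipo(C)$ be irreducible of degree $D\geq2$.
\begin{enumerate}[(i)]
\item If $T^C_\theta$ has a model companion, then $T$ satisfies \Hn{D}.
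\item There is a complete and model-complete theory $T$ that does not satisfy \Hn{D+1} and for which $T^C_\theta$ has a model companion.
\end{enumerate}
\end{theoremi}

\noindent Hence we know, for each pair $(K,C)$, whether \Hfour{} is necessary. In the situation of Theorem \ref{thmB} we do not offer a substitute for \Hfour{} that is exact for all $T$. We show instead that such a substitute must depend on more than the degree. For $K=\QQ$, no single \Hn{m} is sufficient, and one theory can have a model companion for $\theta^2=3$ but none for $\theta^2=2$ (Corollary \ref{cor_arith}). We do not know whether the theory in Theorem \ref{thmB}(ii) can be chosen to be stable or NIP.

Our proofs do not use the structure theory of $K[X]$-modules. Let $A$ be any $K$-algebra and $\Qq$ a faithful quasivariety of $A$-modules. Let $T_\Qq$ be the theory of expansions of models of $T$ that make $\VV$ a module in $\Qq$.

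\begin{theoremi}[Theorem \ref{thm_main}]\label{thmC}
Suppose that $A$ is not a finite-dimensional division algebra over $K$. Then $T_\Qq$ has a model companion if and only if $\Qq$ has a model companion and $T$ satisfies \Hfour{}.
\end{theoremi}

\noindent For example, any finite number of commuting endomorphisms of $\VV$ can be made generic exactly when \Hfour{} holds. The existence half of Theorem \ref{thmC} follows the pattern of the pseudo-topological axioms of \cite{KTW21}, and we give a short direct proof of it. Most of the work lies in the converse (Section \ref{sec_nec}) and in the counterexamples (Section \ref{sec_ex}).

\section{Preliminary Results}

\noindent Throughout, $K$ is a field and $T$ is a model-complete $L$-theory, not necessarily complete, that $\varnothing$-defines an infinite $K$-vector space $\VV$ in each model. We follow the conventions of \cite{Chi25a}. Elements of $\VV$ are written as singletons, function symbols added to $L$ take the value $0$ outside $\VV$, and $\VV'$ is the vector space of a model $\mm'$. Single letters may denote tuples. We use the following standard facts; see Chapters 8 and 9 of \cite{Hod93}.

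\begin{fact}\label{fact_ec}
Every model of an inductive theory embeds in an existentially closed model, and elementary substructures of existentially closed models are existentially closed. The theory has a model companion if and only if the class of its existentially closed models is elementary, if and only if this class is closed under ultraproducts.
\end{fact}

\subsection{Vector spaces with a module structure}

Let $A\neq0$ be an associative unital $K$-algebra. Modules are left $A$-modules. A \textbf{quasivariety} is a class $\Qq$ of modules axiomatized by universally quantified implications from finitely many linear equations to a linear equation. It is closed under submodules and direct sums. We always assume that $\Qq$ is \textbf{faithful}, that is, no non-zero element of $A$ annihilates all of its members. If $\Qq$ has a non-zero member, this can be arranged by passing to a quotient of $A$.

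\begin{definition}
Let $L_A$ be $L$ with a unary function symbol for each $a\in A$. The theory $T_\Qq$ consists of $T$ and axioms saying that these symbols make $\VV$ a module in $\Qq$, extending its $K$-vector space structure. We write $T_A$ if $\Qq$ is the class of all modules.
\end{definition}

\noindent Since $T$ is model-complete, $T_\Qq$ is inductive.

\begin{example}\label{ex_C}
An algebraic kernel configuration $C$ imposes $\mipo(C)[\theta]=0$. A transcendental one imposes $\Ker(f^{C(f)}[\theta])=\Ker(f^{C(f)+1}[\theta])$ for each monic irreducible $f$ with $C(f)<\infty$, where $f\mapsto C(f)\in\NN\cup\{\infty\}$ is arbitrary. These constraints define a quasivariety $\Qq_C$ of modules over $A=K[X]/(\mipo(C))$ or $A=K[X]$, respectively. It contains $A$, so it is faithful. The theory $T_{\Qq_C}$ expands $T^C_\theta$ by existentially definable functions. Hence one of the two has a model companion if and only if the other does.
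\end{example}

\noindent The next lemma plays the role of the Standard Construction of \cite{Chi25a}.

\begin{lemma}\label{lem_ext}
Let $\mm\models T$ and $W\in\Qq$. Let $\iota\colon W_0\to\VV$ be an injective $K$-linear map on a $K$-subspace $W_0$ of $W$. Then some $\mm'\succ\mm$ expands to a model of $T_\Qq$ in which $\iota$ extends to an embedding of modules $W\to\VV'$.
\end{lemma}
\begin{proof}
Take a cardinal $\kappa>\aleph_0+|L|+|M|+|A|+|W|$ and $\mm'\succ\mm$ with $|\VV'|=\kappa$. Let $N\in\Qq$ be non-zero and cyclic, and put $W':=W\oplus N^{(\kappa)}$. Both $W'/W_0$ and $\VV'/\iota(W_0)$ have dimension $\kappa$ over $K$. Extend $\iota$ to a $K$-linear bijection $W'\to\VV'$ and transport the module structure.
\end{proof}

\subsection{Dense sets}

For $\lambda\in K^n$ and $x\in\VV^n$ we write $\lambda x:=\sum_i\lambda_ix_i$. If $\lambda\neq0$ and $c\in\VV$, then $\{x:\lambda x=c\}$ is a \textbf{hyperplane} with \textbf{normal} $\lambda$.

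\begin{definition}
A \textbf{pattern} is a finite sequence $\pi=(\lambda_1,\dots,\lambda_N)$ of non-zero vectors in $K^n$. A set $Z\subseteq\VV^n$ is \textbf{$\pi$-covered} if $Z\subseteq\bigcup_j\{x:\lambda_jx=c_j\}$ for some $c_1,\dots,c_N\in\VV$. It is \textbf{dense} if it is not $\pi$-covered for any $\pi$.
\end{definition}

\noindent By compactness, an $L(M)$-definable set is dense if and only if, in some elementary extension, it contains a tuple that is $K$-linearly independent over $\VV$. In particular, translates and products of dense definable sets are dense.

A \textbf{family} $(Z_d)$ in $\VV^n$ is given by an $L$-formula $\psi(x;w)$. Its members are the sets $Z_d:=\psi(\mm;d)\subseteq\VV^n$, where $\mm$ ranges over all models of $T$. For fixed $\pi$, being $\pi$-covered is first-order in $d$.

\begin{definition}
The theory $T$ satisfies \Hn{n} if for every family $(Z_d)$ in $\VV^n$ there is an $L$-formula $\sigma(w)$ that holds of $d$ exactly when $Z_d$ is dense. It satisfies \Hfour{} if it satisfies every \Hn{n}. A family is \textbf{unbounded} if, for every pattern $\pi$, it has a non-dense member that is not $\pi$-covered.
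\end{definition}

\begin{observation}\label{obs_H4}
The following hold:
\begin{enumerate}[(i)]
\item A formula $\sigma$ as above exists if and only if the family is not unbounded.
\item \Hn{n} implies \Hn{m} for $m\leq n$.
\item If \Hn{1} holds, the finite members of any family in $\VV^n$ have bounded size.
\end{enumerate}
\end{observation}
\begin{proof}
For (i), use compactness and concatenate patterns. For (ii), note that $Z$ is dense if and only if $Z\times\VV^{n-m}$ is. For (iii), apply (i) to the coordinate projections.
\end{proof}

\noindent If \Hfour{} first fails in $n$ variables, then the failure is witnessed by sets with finite sections in any prescribed directions.

\begin{lemma}[Finite Sections]\label{lem_sections}
Let $n\geq2$, assume \Hn{n-1}, and let $(Z_d)$ be an unbounded family in $\VV^n$. Let $\Lambda\subseteq K^n\setminus\{0\}$ be finite. Then there are a second family and $B\in\NN$ with the following property. For each pattern $\pi$, the second family has a member $Z'$ such that
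\begin{enumerate}[(i)]
\item $Z'$ is contained in a non-dense $Z_d$ and is not $\pi$-covered;
\item $Z'$ meets each hyperplane with normal in $\Lambda$ in at most $B$ points.
\end{enumerate}
\end{lemma}
\begin{proof}
For a subspace $U\subseteq K^n$, regard $U\otimes\VV$ as a subgroup of $\VV^n$.

\begin{subclaim}
For each proper subspace $U$ there are a pattern $\pi_U$ and $B_U\in\NN$ such that every non-dense $Z_d$ meets all cosets of $U\otimes\VV$ in at most $B_U$ points after a suitable $\pi_U$-covered set is removed from it.
\end{subclaim}

\noindent We argue by induction on $k:=\dim U$. The case $k=0$ is trivial. For $0<k<n$, change coordinates so that the cosets are the fibers of the projection $\VV^{n-k}\times\VV^k\to\VV^{n-k}$. By \Hn{k}, the sets $Y_d:=\{y:\text{the fiber of $Z_d$ over $y$ is dense}\}$ form a family. Moreover, one pattern $(\mu_1,\dots,\mu_N)$ covers all non-dense fibers.

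If $Y_d$ is dense, then so is $Z_d$: choose $y\in Y_d$ independent over $\VV$ in some $\mm'\succ\mm$, and then a point of the fiber that is independent over $\VV'$. So, by \Hn{n-k}, one pattern covers $Y_d\times\VV^k$ for all non-dense $Z_d$. Remove this set. Each remaining fiber lies in a union of $N$ cosets, one of each $U_j\otimes\VV$, where $U_j:=\Ker(\mu_j)\subseteq U$ has dimension $k-1$. Now remove also the sets that the induction hypothesis provides for the $U_j$. This proves the claim with $B_U=\sum_jB_{U_j}$.

Apply the claim to the kernels of the elements of $\Lambda$, and let $\pi_0=(\lambda_1,\dots,\lambda_r)$ be the concatenation of the resulting patterns. The second family consists of the sets $Z_d\setminus\bigcup_j\{x:\lambda_jx=c_j\}$ with parameters $d,c_1,\dots,c_r$. Given $\pi$, choose a non-dense $Z_d$ that is not covered by the concatenation of $\pi_0$ and $\pi$, and choose the $c_j$ according to the claim.
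\end{proof}

\subsection{Null sets}

Every abelian group $\Gamma$ carries a translation-invariant, finitely additive probability measure defined on all subsets \cite{vN29}. We call $Y\subseteq\Gamma$ \textbf{null} if it has measure zero for every such measure. Identifying a coset with the corresponding subgroup, we also speak of null subsets of a coset. An \textbf{affine} map is a group homomorphism followed by a translation.

\begin{lemma}\label{lem_null}
Let $\Gamma$ be an abelian group, $Y\subseteq\Gamma$, and $t_1,t_2,\ldots\in\Gamma$.
\begin{enumerate}[(i)]
\item Finite unions of null sets are null, and $\Gamma$ is not null.
\item The preimage of a null set under a surjective affine map is null.
\item If no point lies in more than $B$ of the sets $Y+t_i$, then $Y$ is null. In particular, $Y$ is null if it meets each coset of some infinite subgroup in at most $B$ points.
\item If $Y$ is not null, then $(Y+t_i)\cap(Y+t_j)$ is not null for some $i\neq j$.
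\end{enumerate}
\end{lemma}
\begin{proof}
Point (i) is clear. For (ii), push the measure forward. In (iii), every invariant measure $\mu$ satisfies $N\mu(Y)\leq B$ for all $N$. For the second statement, take the $t_i$ to be distinct elements of the subgroup. If (iv) failed, we would have $N\mu(Y)\leq1$ for all $N$ and all $\mu$.
\end{proof}

\noindent In particular, finite subsets of an infinite group are null, and hyperplanes are null in $\VV^n$.

\section{Characterization of Companionability}

\subsection{Existentially closed models}

A \textbf{pp-formula} is an existentially quantified conjunction of linear equations over $A$ without parameters. We call a pp-formula $\varphi(z)$ \textbf{free} if it is satisfied by a $K$-linearly independent tuple in some member of $\Qq$. For $\Qq=\Qq_C$, the next theorem is a variant of the characterization in Section 3.4 of \cite{Chi25a}.

\begin{theorem}\label{thm_char}
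A model of $T_\Qq$ with $L$-reduct $\mm$ is existentially closed if and only if:
\begin{enumerate}[(i)]
\item the module $\VV$ is existentially closed in $\Qq$; and
\item for each free pp-formula $\varphi(z_1,\dots,z_k)$, every dense $L(M)$-definable set $Z\subseteq\VV^k$ meets $\varphi(\VV)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose that the model is existentially closed. By model completeness, $L$-formulas are equivalent to existential ones. Point (i) follows by applying Lemma \ref{lem_ext} to an extension $W\supseteq\VV$, with $\iota$ the identity of $\VV$. For (ii), let $u$ be an independent tuple satisfying $\varphi$ in $N\in\Qq$. Let $z'$ be a point of $Z$ in some $\mm'\succ\mm$ that is independent over $\VV$. Apply Lemma \ref{lem_ext} to $\mm'$, to $W:=\VV\oplus N$, and to the $K$-linear map on $\VV\oplus\langle u\rangle_K$ that fixes $\VV$ and sends $u$ to $z'$. In the resulting extension, $z'$ lies in $Z$ and satisfies $\varphi$. So the original model contains such a tuple.

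Conversely, assume (i) and (ii), and consider an existential sentence with parameters in $M$ that holds in a larger model of $T_\Qq$, with reduct $\mm'\succ\mm$. Unnest the terms, and distinguish cases according to whether the arguments of the new function symbols lie in $\VV$. We may then assume that the sentence is
$$\exists y\in\VV^r:\psi(y)\wedge\eta(y),$$
where $\psi$ is an $L(M)$-formula and $\eta$ is a conjunction of equations $ay_i=y_j$. Write a solution in $\mm'$ as $c+Bz'$, where $c\in\VV^r$, $B$ is a matrix over $K$, and $z'$ is independent over $\VV$. Then $Z:=\{z:\psi(c+Bz)\}$ is dense. By (i), the system $\eta(c+Bz)$ has a solution $z^0$ in $\VV$. The independent tuple $z'-z^0$ satisfies $\varphi(z):=\eta(Bz)$, so $\varphi$ is free. By (ii), some $z\in Z-z^0$ satisfies $\varphi$. Now $c+B(z+z^0)$ is a solution in $\mm$.
\end{proof}

\subsection{First-order axiomatization}

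\begin{corollary}\label{cor_axioms}
If $\Qq$ has a model companion and $T$ satisfies \Hfour{}, then $T_\Qq$ has a model companion. If $T_\Qq$ has a model companion, then so does $\Qq$.
\end{corollary}
\begin{proof}
Under the hypotheses of the first statement, both conditions in Theorem \ref{thm_char} are axiom schemes. For the second statement, let $\Sigma$ be the set of sentences in the language of modules that hold in $\VV$ in all models of the companion. Each model of $\Sigma$ embeds elementarily in such a $\VV$. It is therefore existentially closed in $\Qq$, by Theorem \ref{thm_char} and Fact \ref{fact_ec}. So $\Sigma$ is model-complete by Robinson's test. By Lemma \ref{lem_ext}, each member of $\Qq$ embeds in a model of $\Sigma$.
\end{proof}

\subsection{The criterion}

\begin{definition}\label{def_rank}
We say that $\VV$ has \textbf{finite rank} if, in the monster model of each completion of $T$, there is an automorphism-invariant function $\rk(a/B)\in\NN$, defined for finite tuples $a$ from $\VV$ and small sets $B$, such that:
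\begin{enumerate}[(i)]
\item $\rk$ is bounded on single elements of $\VV$;
\item $\rk(a/B)=0$ if and only if $a\in\acl(B)$;
\item $\rk(ab/B)=\rk(a/Bb)+\rk(b/B)=\rk(b/Ba)+\rk(a/B)$;
\item if $B\subseteq B'$, then $\rk(a/B')\leq\rk(a/B)$, with equality for some conjugate of $a$ over $B$.
\end{enumerate}
\end{definition}

\noindent If $\acl$ has the exchange property, then the $\acl$-dimension is such a function, whatever the arity of $\VV$. This covers o-minimal theories, algebraically closed valued fields, and $p$-adically closed fields. Another example is SU-rank in a supersimple theory in which $\VV$ has finite SU-rank.

The following two theorems are proved in Section \ref{sec_nec}.

\begin{theorem}\label{thm_main}
Let $A\neq K$, and assume at least one of the following:
\begin{enumerate}[(i)]
\item $A$ is not a finite-dimensional division algebra over $K$;
\item $K$ is finite;
\item $\VV$ has finite rank.
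\end{enumerate}
Then $T_\Qq$ has a model companion if and only if $\Qq$ has a model companion and $T$ satisfies \Hfour{}.
\end{theorem}

\begin{theorem}\label{thm_degree}
Let $A$ be a division algebra of finite dimension $D\geq2$ over $K$. If $T_\Qq$ has a model companion, then $T$ satisfies \Hn{D}.
\end{theorem}

\begin{corollary}\label{cor_endo}
Theorem \ref{thmA} holds. In particular, if $T$ is o-minimal and $C$ is non-trivial, then $T^C_\theta$ has a model companion if and only if $T$ satisfies \Hfour{}.
\end{corollary}
\begin{proof}
The algebra $A$ of Example \ref{ex_C} equals $K$ only for trivial $C$. It is a division algebra only if $C$ is algebraic with $\mipo(C)$ irreducible. So necessity follows from Theorem \ref{thm_main}. Sufficiency is the main theorem of \cite{Chi25a}.
\end{proof}

\noindent Eklof and Sabbagh \cite{ES71} proved that the theory of all left modules over a ring has a model companion if and only if the ring is left coherent. Noetherian rings are coherent, so we obtain:

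\begin{corollary}
If $A$ is not a finite-dimensional division algebra, then $T_A$ has a model companion if and only if $A$ is left coherent and $T$ satisfies \Hfour{}. In particular, for $r\geq1$, the expansion of $T$ by $r$ commuting endomorphisms of $\VV$ has a model companion if and only if $T$ satisfies \Hfour{}.
\end{corollary}

\section{Proof of the Criterion}\label{sec_nec}

\noindent By Corollary \ref{cor_axioms}, it remains to derive \Hfour{}, or \Hn{D}, from the existence of a model companion. So we assume in this section that $A\neq K$ and that $T_\Qq$ has a model companion $T^*$.

By Lemma \ref{lem_ext}, every model of $T$ has an elementary extension that is the reduct of a model of $T^*$. Being dense, being $\pi$-covered, and the bound in Lemma \ref{lem_sections} are unaffected by elementary extensions. We may therefore always assume that a given member of a family lives in a sufficiently saturated model of $T^*$.

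\begin{lemma}[Uniformity]\label{lem_unif}
Let $(Z_d)$ be a family and $\tau(w)$ an $L_A$-formula. Suppose that, in all models of $T^*$, $\tau(d)$ holds whenever $Z_d$ is dense. Then there is a pattern $\pi$ such that, in all models of $T^*$, $\tau(d)$ holds whenever $Z_d$ is not $\pi$-covered. In particular, if the family is unbounded, then $\tau$ holds of some non-dense member.
\end{lemma}
\begin{proof}
Modulo $T^*$, the formulas ``$Z_w$ is not $\pi$-covered'' together imply $\tau(w)$. Finitely many of them suffice, and we concatenate their patterns.
\end{proof}

\subsection{Non-injective scalars}

The idea of testing a definable set against a kernel, regarded as a generic subspace, appears in the o-minimal setting in \cite{Chi26c}, following \cite{Blo23}.

\begin{lemma}\label{lem_kernel}
If some $a\in A\setminus\{0\}$ is not injective on some member of $\Qq$, then $T$ satisfies \Hfour{}.
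\end{lemma}
\begin{proof}
Let $(Z_d)$ be a family in $\VV^n$, and let $\tau(d)$ say that $aZ_d=(a\VV)^n$. Take $N\in\Qq$ and $u\in N\setminus\{0\}$ with $au=0$. The $n$ copies of $u$ in $N^n$ show that $\bigwedge_{i=1}^naz_i=0$ is free. So if $Z_d$ is dense and $b\in\VV^n$, then $Z_d-b$ contains a tuple annihilated by $a$, by Theorem \ref{thm_char}. Thus $\tau(d)$ holds.

If $Z_d$ is covered by finitely many hyperplanes $\lambda_jx=c_j$, then $aZ_d$ is covered by the hyperplanes $\lambda_jy=ac_j$ of $(a\VV)^n$. The $K$-vector space $a\VV$ is infinite, because $\Qq$ is faithful and closed under direct sums and $\VV$ is existentially closed in $\Qq$. So these hyperplanes are null, and $\tau(d)$ fails. By Lemma \ref{lem_unif}, the family is not unbounded.
\end{proof}

\subsection{Large sets}

From now on we assume that every non-zero element of $A$ acts injectively on every member of $\Qq$. Then $A$ is a domain. Put $D:=\dim_KA\in\{2,3,\dots,\infty\}$. If $D$ is finite, then $A$ is a division algebra. Fix $K$-linearly independent elements $e_1=1,e_2,\ldots\in A$, one for each positive integer $l\leq D$.

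\begin{definition}
Let $r\leq D$ be finite. A set $Z\subseteq\VV^n$ is \textbf{$r$-large} if for all $b_1,\dots,b_r\in\VV^n$ there is $x\in\VV^n$ with $e_l(x-b_l)\in Z$ for all $l\leq r$.
\end{definition}

\noindent For members of a family, this is a first-order condition on the parameters.

\begin{lemma}\label{lem_large}
In a model of $T^*$, every dense $L(M)$-definable set $Z\subseteq\VV^n$ is $r$-large for all finite $r\leq D$.
\end{lemma}
\begin{proof}
Take $N\in\Qq$ and $u\in N\setminus\{0\}$, and let $x_1,\dots,x_n$ be the copies of $u$ in $N^n$. The elements $e_lx_i$ are $K$-linearly independent, since $au\neq0$ for all $a\neq0$. So the formula $\exists x:\bigwedge_{l\leq r}z_l=e_lx$, in which $x$ and the $z_l$ are $n$-tuples, is free. Apply Theorem \ref{thm_char} to this formula and the dense set $\prod_l(Z+e_lb_l)$.
\end{proof}

\begin{lemma}\label{lem_key}
Let $Z\subseteq\VV^n$ be $r$-large and contained in the union of hyperplanes $H_j=\{x:\lambda_jx=c_j\}$, $j=1,\dots,N$. Then:
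\begin{enumerate}[(i)]
\item $r\leq n$.
\item If $r=n$ and $A$ is a division algebra, there are $j_1,\dots,j_n$ such that $\lambda_{j_1},\dots,\lambda_{j_n}$ are linearly independent and each $Z\cap H_{j_l}$ is not null in $H_{j_l}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $J=(j_1,\dots,j_r)$, let $Y_J$ be the set of $b=(b_1,\dots,b_r)\in(\VV^n)^r$ for which some $x$ satisfies $e_l(x-b_l)\in Z\cap H_{j_l}$ for all $l$. These finitely many sets cover $(\VV^n)^r$, so we can fix $J$ such that $Y_J$ is not null. As $Y_J$ is non-empty and $e_l$ is injective, there is a unique $c'_l\in\VV$ with $e_lc'_l=c_{j_l}$. For $b\in Y_J$, every witness $x$ satisfies
\begin{equation}\label{eq_system}
\lambda_{j_l}x=\lambda_{j_l}b_l+c'_l\qquad(l=1,\dots,r).
\end{equation}
A non-trivial relation $\sum_l\alpha_l\lambda_{j_l}=0$ would place $Y_J$ inside the hyperplane $\sum_l\alpha_l(\lambda_{j_l}b_l+c'_l)=0$, which is null. Hence the $\lambda_{j_l}$ are independent, and (i) follows.

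In the situation of (ii), the system \eqref{eq_system} has a unique solution $x(b)$ for every $b$, and $b\mapsto x(b)$ is affine. So $\Phi_l(b):=e_l(x(b)-b_l)$ is an affine map into $H_{j_l}$. It is surjective: given $y_l\in H_{j_l}$ for all $l$, the choice $b_l:=-e_l^{-1}y_l$ gives $x(b)=0$ and $\Phi_l(b)=y_l$. Since $Y_J\subseteq\Phi_l^{-1}(Z\cap H_{j_l})$, we conclude by Lemma \ref{lem_null}(ii).
\end{proof}

\begin{corollary}\label{cor_below}
The theory $T$ satisfies \Hn{n} for all $n<D$.
\end{corollary}
\begin{proof}
By Lemmas \ref{lem_unif} and \ref{lem_large}, an unbounded family in $\VV^n$ would have a non-dense $(n+1)$-large member. This contradicts Lemma \ref{lem_key}(i).
\end{proof}

\noindent Together with Lemma \ref{lem_kernel}, this proves Theorem \ref{thm_main} under hypothesis (i).

\subsection{Finite-dimensional division algebras}

We now assume that $D$ is finite.

\begin{proof}[Proof of Theorem \ref{thm_degree}]
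By Corollary \ref{cor_below}, \Hn{D-1} holds. Suppose that $(Z_d)$ is an unbounded family in $\VV^D$.

Assume first that $D\geq3$. By Lemmas \ref{lem_sections}, \ref{lem_unif} and \ref{lem_large}, there is a non-dense $D$-large set $Z'$ with at most $B$ points over each value of the first coordinate. By Lemma \ref{lem_key}(ii), $Z'\cap H$ is not null in some hyperplane $H$, with normal $\lambda$ say. But the subgroup $\{x:\lambda x=0,\ x_1=0\}$ is infinite, and $Z'$ meets each of its cosets in at most $B$ points. This contradicts Lemma \ref{lem_null}(iii).

Now let $D=2$, so that hyperplanes are lines. Two distinct lines share at most one point. Apply Lemmas \ref{lem_unif} and \ref{lem_large} to the family of all sets $Z_d\cap(Z_d+u)$ with $u\in\VV^2$. We obtain a pattern $\pi_1$ such that each of these sets is $\pi_1$-covered or $2$-large. Let $\Lambda$ be the set of entries of $\pi_1$. By Lemmas \ref{lem_sections}, \ref{lem_unif} and \ref{lem_large}, some non-dense $Z_d$ contains a $2$-large set $Z'$ that meets each line with normal in $\Lambda$ in a finite set. Cover $Z_d$ by lines $H_1,\dots,H_N$. By Lemma \ref{lem_key}(ii), $Z'\cap H$ is not null in $H$ for one of them. In particular, $Z'\cap H$ is infinite, so $H$ is not parallel to any line with normal in $\Lambda$.

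Let $\Gamma$ be the subgroup of which $H$ is a coset. Let $\Gamma_0$ be the set of $u\in\Gamma$ such that $H_j=H_k+u$ for some $j$ and $k$ with $H_j$ not parallel to $H$. Each pair $(j,k)$ contributes at most one $u$, so $\Gamma_0$ is finite. Choose an infinite sequence in $\Gamma$ such that no difference of two terms with distinct indices lies in $\Gamma_0$. Lemma \ref{lem_null}(iv) then yields $u\in\Gamma\setminus\Gamma_0$ such that
$$Z'':=Z_d\cap(Z_d+u)$$
meets $H$ in an infinite set. Thus $Z''$ is not $\pi_1$-covered, and so it is $2$-large. By Lemma \ref{lem_key}(ii), $Z''$ has infinitely many points on each of two non-parallel lines among the $H_j$. One of these, say $H_j$, is not parallel to $H$. However, $Z''\cap H_j\subseteq\bigcup_kH_j\cap(H_k+u)$ is finite because $u\notin\Gamma_0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main} under (ii) or (iii)]
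Suppose that \Hfour{} fails, and let $n$ be minimal such that there is an unbounded family in $\VV^n$. Theorem \ref{thm_degree} gives $n\geq3$.

Let $K$ be finite, and apply Lemma \ref{lem_sections} with $\Lambda=K^n\setminus\{0\}$. The sets $Z'$ that it provides are non-dense and meet every hyperplane in a finite set, so they are finite. By Observation \ref{obs_H4}(iii) their size is bounded. Hence one pattern covers them all, a contradiction.

Now let $\VV$ have finite rank. By Lemmas \ref{lem_sections}, \ref{lem_unif} and \ref{lem_large}, there is a non-dense $2$-large definable set $Z\subseteq\VV^n$ with finitely many points over each value of the first coordinate. Cover it by finitely many hyperplanes $H_j=\{x:\lambda_jx=c_j\}$, and put
$$I_j:=\{c\in\VV:Z\cap\{x:\lambda_jx=c\}\text{ is infinite}\}.$$
By Observation \ref{obs_H4}(iii), there is $B$ such that $|Z\cap\{x:\lambda_jx=c\}|\leq B$ for all $j$ and all $c\notin I_j$.

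We first show that each $I_j$ is null in $\VV$. Let $M_0$ be a small set over which $Z$ is defined, and let $m$ be the maximum of $\rk(v/M_0)$ for $v\in\VV$. Given $c\in I_j$, choose $x\in Z$ with $\lambda_jx=c$ and $x\notin\acl(M_0c)$. Since $x\in\acl(M_0x_1)$, we get
$$\rk(c/M_0)+1\leq\rk(x/M_0)=\rk(x_1/M_0)\leq m.$$
Choose $t_1,t_2,\ldots\in\VV$ with $\rk(t_i/M_0t_1\dots t_{i-1})=m$. Suppose that some $v$ lies in $I_j+t_i$ for $m+1$ indices $i$. The tuple of these $t_i$ has rank $m(m+1)$ over $M_0$. It is also definable from $v$ and the elements $v-t_i\in I_j$, so its rank is at most $m+(m+1)(m-1)<m(m+1)$. This is impossible, and $I_j$ is null by Lemma \ref{lem_null}(iii).

Write $e:=e_2$. Applying $2$-largeness to the pairs $(0,b)$, we see that $\VV^n$ is the union of the sets
$$Y_{j,k}:=(Z\cap H_j)-e^{-1}(Z\cap H_k).$$
If $b=x-e^{-1}y$ with $x\in Z\cap H_j$ and $y\in Z\cap H_k$, then
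$$\lambda_kx=\lambda_kb+e^{-1}c_k\qquad\text{and}\qquad\lambda_jy=e(c_j-\lambda_jb).$$
By Lemma \ref{lem_null}(ii), the $b$ for which $\lambda_kb+e^{-1}c_k\in I_k$ or $e(c_j-\lambda_jb)\in I_j$ form a null set. Among the other elements of $Y_{j,k}$, at most $B^2$ have a given value of $(\lambda_jb,\lambda_kb)$. Since $n\geq3$, the subgroup $\{b:\lambda_jb=\lambda_kb=0\}$ is infinite, so these elements form a null set as well. Thus $\VV^n$ is a finite union of null sets, a contradiction.
\end{proof}

\section{The Counterexamples}\label{sec_ex}

\noindent The goal of this section is the following theorem. A reader interested only in Theorem \ref{thmB} may take $G=K$ throughout.

\begin{theorem}\label{thm_example}
Let $K$ be infinite, let $G$ be a finite separable field extension of $K$, and let $s\geq2$. Put $n:=s[G:K]$. There is a complete and model-complete theory $T$, defining an infinite $K$-vector space, such that:
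\begin{enumerate}[(i)]
\item $T$ does not satisfy \Hn{n}.
\item $T_F$ has a model companion for every field extension $F$ of $K$ such that $[F:K]<s$ and $G\otimes_KF$ is a field.
\item If $G\neq K$, then $T_G$ has no model companion.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor_sharp}
For every infinite field $K$ and every $n\geq2$, there is a complete and model-complete theory $T$ failing \Hn{n} such that, for non-trivial $C$, the theory $T^C_\theta$ has a model companion if and only if $C$ is algebraic and $\mipo(C)$ is irreducible of degree less than $n$.
\end{corollary}
\begin{proof}
Take $G=K$ and $s=n$. Theorem \ref{thm_example}(ii), with $F=K[X]/(\mipo(C))$, gives one direction. Theorems \ref{thm_main} and \ref{thm_degree} give the other.
\end{proof}

\begin{corollary}\label{cor_arith}
Let $K=\QQ$.
\begin{enumerate}[(i)]
\item If $\mipo(C)$ is irreducible of degree at least $2$ and $m\geq1$, then some $T$ satisfies \Hn{m} while $T^C_\theta$ has no model companion.
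\item For some $T$, the model companion exists for $\mipo(C)=X^2-3$ but not for $\mipo(C)=X^2-2$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (i), let $G:=\QQ[X]/(\mipo(C))$, take a prime $p>\max(m,[G:\QQ])$, and put $s:=p+1$. The field $F:=\QQ(2^{1/p})$ satisfies the hypotheses of Theorem \ref{thm_example}(ii), so \Hn{p} holds by Theorem \ref{thm_degree}. For (ii), take $G=\QQ(\sqrt2)$ and $s=3$.
\end{proof}

\noindent The idea is to use a very sparse subset of $\VV^n$ that is divided into levels. Points of level $k$ satisfy one of finitely many linear conditions, which become more generic as $k$ grows. Points of infinite level satisfy no linear condition, and this makes \Hfour{} fail. On the other hand, when $[F:K]$ is small, an $F$-linear system that can be solved with points of infinite level leaves enough room to impose one more generic condition on each of them. It can therefore be solved at a finite level, and this gives the model companion.

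\subsection{Generic linear conditions}

Call a field $F$ \textbf{admissible} if it satisfies the hypotheses of Theorem \ref{thm_example}(ii). The field $K$ itself is admissible. Let $g_1,\dots,g_t$ be a $K$-basis of $G$. Put $E:=G^s$, and fix a $K$-basis of $E$. We use it to identify $E$ with $K^n$ and $\Hom_K(E,\VV)$ with $\VV^n$.

\begin{fact}[Rado \cite{Rad42}]\label{fact_rado}
Finitely many subspaces of a vector space have a linearly independent system of representatives if and only if, for every $k$, any $k$ of them span a space of dimension at least $k$.
\end{fact}

\begin{lemma}\label{lem_rado}
Let $F$ be admissible and $W$ a finite-dimensional $F$-vector space. Let $w_1,\dots,w_m\colon E\to W$ be $K$-linear maps whose sum $E^m\to W$ is injective, and let $y\in W\setminus\{0\}$. Then there are $\lambda_1,\dots,\lambda_m\in E$ such that $y$ and the $mt$ vectors $w_l(g_b\lambda_l)$ are $F$-linearly independent.
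\end{lemma}
\begin{proof}
We need the $w_l(g_b\lambda_l)$ to be independent in $\overline W:=W/Fy$. This says that one of certain minors, which are polynomials over $F$ in the coordinates of the $\lambda_l$, does not vanish. As $K$ is infinite, it suffices to find a solution with coordinates in an algebraic closure $\Omega$ of $F$. So we extend the $w_l$ to $\Omega$-linear maps $E\otimes_K\Omega\to\overline W\otimes_F\Omega$.

Let $\Sigma$ be the set of the $t$ embeddings $G\to\Omega$ over $K$. We have $E\otimes_K\Omega=\bigoplus_{\sigma\in\Sigma}E_\sigma$, where $G$ acts on $E_\sigma$ through $\sigma$. If $\lambda_l=\sum_\sigma\lambda_{l,\sigma}$ with $\lambda_{l,\sigma}\in E_\sigma$, then $g_b\lambda_l=\sum_\sigma\sigma(g_b)\lambda_{l,\sigma}$, and the matrix $(\sigma(g_b))$ is invertible. It is therefore enough to find independent representatives of the subspaces $w_l(E_\sigma)$. By Fact \ref{fact_rado}, we must show that
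$$\delta(S):=\dim_\Omega\sum\nolimits_{(l,\sigma)\in S}w_l(E_\sigma)-|S|$$
is non-negative for all $S\subseteq\{1,\dots,m\}\times\Sigma$.

The function $\delta$ is submodular, so among the sets on which it is minimal there is a largest one, $S$. It is also invariant under $\Aut(\Omega/F)$, and this group is transitive on $\Sigma$ because $G\otimes_KF$ is a field. Hence $S=S_0\times\Sigma$ for some $S_0$. If $S_0$ is empty, then $\delta(S)=0$. Otherwise, the $F$-span of $\sum_{l\in S_0}w_l(E)$ in $W$ has dimension at least
$$|S_0|\,st/[F:K]>|S_0|\,t=|S|.$$
Passing to $\overline W$ lowers the dimension by at most one, so $\delta(S)\geq0$.
\end{proof}

\noindent Fix a chain $\{0,1\}\subseteq K_1\subseteq K_2\subseteq\cdots$ with union $K$ as follows. If $K$ is countable, the $K_i$ are finite sets. If $K$ is uncountable, they are subfields over which $K$ has infinite transcendence degree. To obtain these, write a transcendence basis of $K$ as an increasing union of co-infinite subsets, and take the relative algebraic closures of the fields they generate.

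\begin{lemma}\label{lem_Lambda}
There are finite sets $\Lambda_k\subseteq E\setminus\{0\}$, $k\geq1$, with the following property. Let $F$, $W$ and $w_1,\dots,w_m$ be as in Lemma \ref{lem_rado}. Let $y_1,\dots,y_q\in W$, and put
$$Y_k:=\Big\{\sum\nolimits_j(\alpha_j-\beta_j)y_j:\alpha_j,\beta_j\in K_k\Big\}.$$
Then, for all sufficiently large $k$, there are $\lambda_1,\dots,\lambda_m\in\Lambda_k$ such that the vectors $w_l(g_b\lambda_l)$ are $F$-linearly independent and their $F$-span contains no non-zero element of $Y_k$.
\end{lemma}
\begin{proof}
We may assume that $W=F^r$ with $r\geq1$ and that some $y_j$ is non-zero. For each $y\in Y_k\setminus\{0\}$, Lemma \ref{lem_rado} shows that some maximal minor of the vectors $y$ and $w_l(g_b\lambda_l)$ is a non-zero polynomial in the coordinates of the $\lambda_l$. Let $\Delta_y$ be a non-zero component of this minor with respect to a fixed $K$-basis of $F$. It is a polynomial over $K$. It suffices to find $\lambda_1,\dots,\lambda_m\in\Lambda_k$ at which no $\Delta_y$ vanishes.

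If $K$ is countable, there are only countably many tuples of data $(F,W,(w_l),(y_j))$ up to isomorphism, and we enumerate them. For each of the first $k$ tuples, $Y_k$ is finite, so suitable $\lambda_l$ exist because $K$ is infinite. Let $\Lambda_k$ consist of the vectors chosen for these $k$ tuples.

If $K$ is uncountable, let $\Lambda_k$ consist of $k$ vectors whose $kn$ coordinates are algebraically independent over $K_k$. For large $k$, the field $K_k$ contains the structure constants of $F$, the matrices of the $g_b$ and the $w_l$, and the coordinates of the $y_j$. Then all $\Delta_y$ have coefficients in $K_k$. If also $k\geq m$, any $m$ distinct elements of $\Lambda_k$ will do.
\end{proof}

\subsection{The theory}

We use three sorts, which can be coded by unary predicates as usual. They are the vector space $\VV$, a possibly empty sort $\PP$ of \textbf{points}, and a sort $\II$ of \textbf{indices}. The language $L_0$ consists of:
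\begin{itemize}
\item the language of $K$-vector spaces on $\VV$;
\item functions forming a map $\PP\to\VV^n$, whose value at $p$ we regard as a $K$-linear map $h_p\colon E\to\VV$;
\item unary predicates $P_k$ on $\PP$ and constants $d_k$ in $\II$, for $k\geq1$;
\item a relation $R\subseteq\PP\times\II$.
\end{itemize}
A point has \textbf{level} $k$ if it lies in $P_k$, and level $\infty$ if it lies in no $P_k$.

\begin{definition}
A \textbf{formal sum} is a finitely supported function $\xi\colon\PP\to E$. Its \textbf{value} is $\sum_ph_p(\xi(p))\in\VV$. It is \textbf{$i$-small} if all $\xi(p)$ have coordinates in $K_i$, all points in its support have level at least $i$, and, in case $K$ is countable, its support has at most $i$ points. It is \textbf{small} if it is $i$-small for some $i$.
\end{definition}

\noindent The restriction of an $i$-small sum to a set of points is $i$-small. Every formal sum supported on points of level $\infty$ is small. If $K$ is uncountable, the difference of two $i$-small sums is $i$-small.

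\begin{definition}
The universal $L_0$-theory $U_0$ has the following axioms:
\begin{enumerate}[label=\textup{(U\arabic*)}]
\item $\VV$ is a $K$-vector space, the $P_k$ are disjoint, and the $d_k$ are distinct.
\item If $p$ has level $k$, then $h_p$ vanishes on $G\lambda$ for some $\lambda\in\Lambda_k$.
\item If $R(p,d_k)$, then $p$ has level at most $k$.
\item For each $i$, distinct $i$-small sums have distinct values.
\end{enumerate}
The language $L$ adds to $L_0$ a unary predicate $S_{i,\varepsilon}$ on $\VV$ for each $i$ and each finite tuple $\varepsilon$ of non-zero elements of $E$. The theory $U$ adds to $U_0$ that $S_{i,\varepsilon}$ is the set of values of those $i$-small sums whose non-zero entries, in some order, form the tuple $\varepsilon$.
\end{definition}

\noindent Each $S_{i,\varepsilon}$ is defined by an existential $L_0$-formula that quantifies only over points. So $U$ is inductive, and we can identify models of $U_0$ with models of $U$.

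Let $\mm\subseteq\nn$ be $L_0$-structures, and call the elements of $\nn$ outside $\mm$ \textbf{new}. We say that the extension is \textbf{strong} if no non-zero small sum supported on new points has its value in $\VV^\mm$.

\begin{lemma}\label{lem_strong}
An $L_0$-extension $\mm\subseteq\nn$ of models of $U_0$ is an $L$-extension if and only if it is strong.
\end{lemma}
\begin{proof}
Suppose that the extension is strong and that an $i$-small sum in $\nn$ has its value in $\VV^\mm$. Its restriction to the new points also has its value in $\VV^\mm$, so this restriction is zero. Hence the predicates $S_{i,\varepsilon}$ of $\nn$ restrict to those of $\mm$. Conversely, in an $L$-extension, a value in $\VV^\mm$ of an $i$-small sum is also the value of an $i$-small sum in $\mm$. The two sums coincide by (U4).
\end{proof}

\subsection{Existence of the model companions}

Let $U_F$ be $U$ together with an $F$-vector space structure on $\VV$ that extends the $K$-vector space structure.

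\begin{theorem}\label{thm_UF}
If $F$ is admissible, then $U_F$ has a model companion.
\end{theorem}
\begin{proof}
By Fact \ref{fact_ec}, it suffices to show that an ultraproduct $\mm=\prod_j\mm_j/\Uu$ of existentially closed models of $U_F$ is existentially closed. Let $\phi$ be an existential sentence with parameters in $\mm$ that holds in an extension $\nn\models U_F$. We may assume that $\phi$ is an existentially quantified conjunction of unnested literals, that the predicates $S_{i,\varepsilon}$ occur only negated, and that function symbols occur only in positive literals. Fix witnesses in $\nn$. We call these witnesses and the parameters \textbf{named}.

Replace $\nn$ by the substructure generated by $\mm$ and the witnesses, in the language without the $S_{i,\varepsilon}$. Delete from $R$ all pairs that have a new coordinate and are not required by $\phi$, and interpret the $S_{i,\varepsilon}$ by their definitions. The result is still a model of $U_F$, a strong extension of $\mm$, and a model of $\phi$. So we may assume that $\nn$ is \textbf{finite} over $\mm$: the quotient $\VV^\nn/\VV^\mm$ is finite-dimensional, and there are finitely many new points, new indices, and new pairs in $R$.

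\begin{subclaim}\label{claim_levels}
We may assume in addition that all new points have finite level.
\end{subclaim}
\begin{proof}[Proof of the claim]
Write $\VV^\nn=\VV^\mm\oplus W$ as $F$-vector spaces, with projection $\pr$ onto $W$. Let $p_1,\dots,p_m$ be the new points of level $\infty$, and put $w_l:=\pr\circ h_{p_l}$. The sum $E^m\to W$ of these maps is injective, since the extension is strong. Let $y_1,\dots,y_q$ list, with repetitions, the projections of the named vectors and of the $n$ coordinates of $h_p$ for each new point $p$.

Choose $k$ larger than the finite levels of new points and larger than all $i$ for which $P_i$ or some $S_{i,\varepsilon}$ occurs in $\phi$. Take $k$ also so large that Lemma \ref{lem_Lambda} provides $\lambda_1,\dots,\lambda_m\in\Lambda_k$. Let $J$ be the $F$-span of the vectors $h_{p_l}(g_b\lambda_l)$. Their projections are independent, so $J\cap\VV^\mm=0$.

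Call a vector \textbf{relevant} if, for some $i\leq k$, it is a difference $v-v'$ in which each of $v,v'$ is a named vector or the value of an $i$-small sum. The projection of a relevant vector lies in $Y_k$, and $\pr(J)\cap Y_k=\{0\}$. Therefore:
\begin{equation}\label{eq_relevant}
\text{a relevant vector in $\VV^\mm+J$ lies in $\VV^\mm$, and a relevant vector in $J$ is zero.}
\end{equation}

Obtain $\nn'$ from $\nn$ by replacing $\VV^\nn$ with $\VV^\nn/J$ and giving $p_1,\dots,p_m$ level $k$. This is an $L_0$-extension of $\mm$. Axioms (U1) and (U2) hold by construction, and lowering levels preserves (U3). For $i\leq k$, the $i$-small sums of $\nn'$ are those of $\nn$. For $i>k$, they are those of $\mm$. So \eqref{eq_relevant} shows that $\nn'$ satisfies (U4) and is strong over $\mm$. It also shows that the inequations and the literals $\neg S_{i,\varepsilon}(v)$ of $\phi$ remain true. The other literals are clearly preserved. Hence we can replace $\nn$ by $\nn'$.
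\end{proof}

\noindent Now let $k$ bound the levels of the new points, and again write $\VV^\nn=\VV^\mm\oplus W$. For each new point $p$, write $h_p=v_p+w_p$ with $v_p\in\Hom_K(E,\VV^\mm)$ and $w_p\in\Hom_K(E,W)$. Choose representatives in the $\mm_j$ for the finitely many elements of $\mm$ that occur in the $v_p$, in the named elements, or in the new pairs of $R$.

Define an $L_0$-extension $\nn_j$ of $\mm_j$ with $F$-vector space $\VV^{\mm_j}\oplus W$ as follows. It has the same new points, with the same levels, and the same new indices as $\nn$. We set $h_p:=v_{p,j}+w_p$, where $v_{p,j}$ is the representative of $v_p$, and we copy the new pairs of $R$ using the representatives. Each $\nn_j$ satisfies (U1). Each is also strong over $\mm_j$, because this depends only on the levels of the new points and on the maps $w_p$.

The ultraproduct of the $\nn_j$ contains $\nn$ and has the same points and indices as $\nn$. Axioms (U2)--(U4) and the definitions of the $S_{i,\varepsilon}$ quantify only over points and indices. So the ultraproduct satisfies these axioms, and it satisfies $\phi$. By \L o\'s's theorem, $\phi$ and any given finite set of axioms hold in $\nn_j$ for almost all $j$. We check that a fixed finite set of axioms implies $\nn_j\models U_0$.
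\begin{itemize}
\item Since $\mm_j\models U_0$ and the new points have level at most $k$, only the instances of (U2) and (U3) with index at most $k$ can fail in $\nn_j$. Likewise, (U4) can fail only for $i\leq k$.
\item If $K$ is countable, then (U4) for $i\leq k$ consists of finitely many sentences.
\item If $K$ is uncountable, then (U4) holds in every $\nn_j$. Indeed, the difference of two $i$-small sums with the same value is an $i$-small sum with value $0$. It is supported in $\mm_j$ because the extension is strong, so it is zero by (U4) in $\mm_j$.
\end{itemize}
Thus, for almost all $j$, the structure $\nn_j$ is a model of $U_F$ and of $\phi$, and it is an $L$-extension of $\mm_j$ by Lemma \ref{lem_strong}. As $\mm_j$ is existentially closed, it satisfies $\phi$ with the representatives of the parameters. Hence $\mm\models\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_example}]
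Let $T$ be the model companion of $U$, which exists by Theorem \ref{thm_UF} with $F=K$. Its models are the existentially closed models of $U$. In these, $\VV$ is non-zero and hence infinite.

Given two models of $U$, take the direct sum of their vector spaces, the disjoint union of their points, and the union of their indices with only the constants identified. Take also the union of their relations. This is a model of $U_0$, and by (U4) it is a strong extension of both. So $U$ has the joint embedding property, and $T$ is complete.

(i) Consider the family $Z_d:=\{h_p:R(p,d)\}$ in $\VV^n$. By (U2) and (U3), $Z_{d_k}$ is covered by the hyperplanes $x(\lambda)=0$ with $\lambda\in\Lambda_1\cup\dots\cup\Lambda_k$. Now let $\mm\models T$, and let $d$ be an index different from all $d_k$. Extend $\VV$ to $\VV\oplus E$, and add one point $p$ of level $\infty$ such that $R(p,d)$ holds and $h_p$ is the inclusion of $E$. This is a model of $U_0$ that is strong over $\mm$. It embeds in a model of $T$, which is then an elementary extension of $\mm$. Hence $Z_d$ is dense. So the non-dense members are exactly the $Z_{d_k}$. By compactness, no formula defines $\{d_k:k\geq1\}$ in all models of $T$. Therefore the family is unbounded.

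(ii) Every model of $T_F$ is a model of $U_F$. Conversely, let $\nn\models U_F$, and embed its $L$-reduct in a model of $T$. Lemma \ref{lem_ext}, with $W=W_0=\VV^\nn$, shows that $\nn$ embeds in a model of $T_F$. So the model companion of $U_F$ is a model companion of $T_F$.

(iii) Suppose that $G\neq K$ and that $T_G$ has a model companion. The pp-formula saying that $z\in\Hom_K(E,\VV)$ is $G$-linear is free, as the identity map of $E$ shows. By Theorem \ref{thm_char}, every dense $Z_d$ satisfies
$$Z_d+\Hom_G(E,\VV)=\Hom_K(E,\VV)$$
in models of the companion. By Lemma \ref{lem_unif}, some $Z_{d_k}$ satisfies this equation in such a model. Fix $g\in G\setminus K$. By (U2) and (U3), every $b\in\Hom_K(E,\VV)$ then satisfies $b(g\lambda)=g\,b(\lambda)$ for some $\lambda\in\Lambda_1\cup\dots\cup\Lambda_k$. The vectors $\lambda$ and $g\lambda$ are $K$-linearly independent, so $b\mapsto b(g\lambda)-g\,b(\lambda)$ maps onto $\VV$ and its kernel is null. Thus $\VV^n$ is a finite union of null sets, a contradiction.
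\end{proof}

\end{document}
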